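\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\one}{\mathbf{1}}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\begin{document}

\title{The Complexity of Weakly Fair Assignment\\ under Ordinal Preferences with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the assignment of $m$ indivisible objects to $n$ agents who rank the
objects, possibly with ties. Aziz, Gaspers, Mackenzie, and Walsh showed that
the existence of a weak SD proportional assignment can be decided in time
$m^{O(n)}$, and asked for the complexity when $n$ is unbounded. We prove that
the problem is NP-complete, even if $m=2n$ and every agent has at most three
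equivalence classes. Both numbers are tight: the problem is in P if $m<2n$ or
if every agent has at most two classes. We solve the general problem in time
$8^n\poly(m)$, also with unequal entitlements, and the exponential time
hypothesis (ETH) rules out $2^{o(n)}\poly(m)$. For weak SD envy-freeness and
possible envy-freeness, where a polynomial-time algorithm was known for two
agents, we give a linear-time algorithm for every fixed number of agents.
Finally, optimal weak proportionality is NP-hard, and under ETH the linear
exponent in its known running time $m^{O(n)}$ cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

In the assignment problem, a set $O$ of $m$ indivisible objects is divided
among a set $N$ of $n$ agents. The agents often report only rankings of the
objects, and a ranking is consistent with many additive utility functions. A
minimal demand on an assignment is then that the rankings alone do not prove it
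unfair. For proportionality this demand is called \emph{weak SD
proportionality}, where SD stands for stochastic dominance. For envy-freeness
it leads to \emph{weak SD envy-freeness} and \emph{possible envy-freeness}.

For strict rankings, the existence of such assignments is easy to
decide~\cite{AGMW,BEL}. Ties make the question harder. Aziz, Gaspers,
Mackenzie, and Walsh~\cite{AGMW} gave an algorithm for weak SD proportionality
that solves up to $(m+1)^n$ matching problems, and so is polynomial for
constant $n$. They extended it to an optimization version, \emph{optimal weak
proportionality}. In both cases they left the complexity for unbounded $n$
open. For the two envy-freeness concepts they proved NP-completeness in general
and gave an algorithm for $n=2$.

\paragraph{Contributions}
We answer both open questions and determine how each of these problems depends
on the number of agents. Table~\ref{tab} gives an overview.

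For weak SD proportionality, we reduce the running time from $m^{O(n)}$ to
$8^n\poly(m)$ (Theorem~\ref{th:fpt}). The problem is in P when there are at
most two equivalence classes per agent, or fewer than $2n$ objects
(Theorem~\ref{th:easy}). It is NP-complete with three classes and $2n$ objects,
and under ETH the dependence on $n$ must be exponential
(Theorem~\ref{th:hard}).

For weak SD envy-freeness and possible envy-freeness, we give an algorithm with
running time $f(n)+O(nm)$ (Theorem~\ref{th:ef}). This separates them from SD
envy-freeness, which is NP-complete for three agents~\cite{ASW16,ASW24}.

Theorem~\ref{th:fpt} applies whenever the shares claimed by the agents sum to
at most one. It cannot be extended to equal shares of $1/(n-1)$: that problem
is W[1]-hard in $n$ and, under ETH, has no $f(n)m^{o(n)}$ algorithm. The same
bounds follow for optimal weak proportionality (Theorem~\ref{th:opt}).

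\begin{table}[t]
\centering\small
\begin{tabular}{ll}
\toprule
Weak SD proportional & time $m^{O(n)}$; in P for strict prefs~\cite{AGMW}\\
 & \textbf{time $8^n\poly(m)$ (Th.~\ref{th:fpt})}\\
 & \textbf{in P for two classes or $m<2n$ (Th.~\ref{th:easy})}\\
 & \textbf{NP-complete for three classes, $m=2n$ (Th.~\ref{th:hard})}\\
 & \textbf{no $2^{o(n)}\poly(m)$ under ETH (Th.~\ref{th:hard})}\\
\midrule
Weak SD envy-free, & NP-complete; in P for $n=2$~\cite{AGMW}\\
possible envy-free & \textbf{time $f(n)+O(nm)$ (Th.~\ref{th:ef})}\\
\midrule
Optimal weak proportional & time $m^{O(n)}$~\cite{AGMW}\\
 & \textbf{NP-hard, W[1]-hard in $n$ (Th.~\ref{th:opt})}\\
 & \textbf{no $f(n)m^{o(n)}$ under ETH (Th.~\ref{th:opt})}\\
\bottomrule
\end{tabular}
\caption{Finding fair assignments when ties are allowed. Bold entries are new.}
\label{tab}
\end{table}

\section{Related work}

Bouveret, Endriss, and Lang~\cite{BEL} studied possible and necessary
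envy-freeness for strict rankings, and Pruhs and Woeginger~\cite{PW} studied
necessary proportionality. The closest work to ours is~\cite{AGMW}. We take
from it the definitions, Lemma~\ref{lem:char}, and the method of choosing one
condition per agent and testing the choice by matching. Its question on SD
envy-freeness for a bounded number of agents was answered by Aziz, Schlotter,
and Walsh~\cite{ASW16,ASW24}. Other later work treats restricted utility
functions~\cite{SHA}, uncertain preferences~\cite{LBY}, and relaxations of
proportionality that can always be met~\cite{PN}. We know of no earlier answer
to the questions considered here.

With cardinal $0/1$ utilities, integer programming gives algorithms for
envy-free allocation that are fixed-parameter tractable in $n$~\cite{BBN},
because the number of object types is bounded in terms of $n$. In our setting
it is not. Gorantla, Marwaha, and Velusamy~\cite{GMV} showed that many copies
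of each object, together with suitably distinct valuations, guarantee an
envy-free allocation. Lemma~\ref{lem:extend} is in the same spirit, but it must
also protect agents to whom no such guarantee applies.

Our reductions use two known devices. The literal gadget in
Theorem~\ref{th:hard} follows hardness proofs for max-min allocation, such as
that of Chakrabarty, Chuzhoy, and Khanna~\cite{CCK}. Encoding a vertex by two
opposite thresholds, as in Theorem~\ref{th:opt}, is familiar from
parameterized reductions for interval problems~\cite{FHRV}.

\section{Preliminaries}

Each agent $i$ has a weak order on $O$ with equivalence classes
$E_i^1,\dots,E_i^{k_i}$, listed from best to worst. The \emph{prefixes} of $i$
are the sets $E_i^1\cup\dots\cup E_i^\ell$ for $1\le\ell\le k_i$; in
particular, $O$ is a prefix. An \emph{assignment} $p$ partitions $O$ into
bundles $p(1),\dots,p(n)$. We assume $n\ge2$ unless stated otherwise, and write
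$[q]=\{1,\dots,q\}$ and $x^+=\max(x,0)$.

One (possibly fractional) bundle \emph{strictly SD dominates} another for $i$
if it contains at least as much of every prefix of $i$, and more of some
prefix. Given a \emph{share} $w_i\in(0,1]$, agent $i$ is \emph{satisfied} if
the fractional bundle $(w_i,\dots,w_i)$ does not strictly SD dominate $p(i)$.
An assignment is \emph{weak SD proportional} if all agents are satisfied with
shares $1/n$. The following restates the definition.

\begin{lemma}[\cite{AGMW}]\label{lem:char}
Agent $i$ is satisfied if and only if
\begin{enumerate}
\item $|p(i)\cap S|\ge\floor{w_i|S|}+1$ for some prefix $S$ of $i$, or
\item $|p(i)\cap S|=w_i|S|$ for every prefix $S$ of $i$.
\end{enumerate}
The statement remains true with $\ge$ in place of $=$ in (ii).
\end{lemma}

A satisfied agent stays satisfied when he receives more objects. For
proportionality it therefore suffices to find a partial assignment.

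An assignment is \emph{weak SD envy-free} if there are no $i,j$ such that
$p(j)$ strictly SD dominates $p(i)$ for $i$. It is \emph{possible envy-free} if
every agent $i$ has an additive utility function $u$, consistent with his
order, such that $u(p(i))\ge u(p(j))$ for all $j$. Utilities are positive, so
the consistent functions are the sums $\sum_S\lambda_S\one_S$ over the prefixes
of $i$ with all $\lambda_S>0$. Thus $p$ is weak SD envy-free if and only if for
all $i\ne j$ there is a vector $\lambda^{ij}$ with positive entries such that
\begin{equation}\label{eq:ef}
\sum_{S\text{ prefix of }i}\lambda^{ij}_S\,\bigl(|p(i)\cap S|-|p(j)\cap S|\bigr)\ge0 .
\end{equation}
Indeed, such a vector exists exactly when some difference is positive or all
are zero. The assignment is possible envy-free if and only if, in addition,
$\lambda^{ij}$ can be chosen independently of $j$.

A \emph{requirement} $(S,d)$ of agent $i$ asks that he receive at least $d$
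objects from his prefix $S$. We call $d$ its \emph{demand}. For $T\subseteq O$,
let $\nu_i(T)$ be the largest demand of a requirement $(S,d)$ of $i$ with
$S\subseteq T$, or $0$ if there is none.

\begin{lemma}\label{lem:hall}
A family of requirements can be met if and only if $\sum_i\nu_i(T)\le|T|$ for
all $T\subseteq O$. This can be tested, and an assignment found, in polynomial
time.
\end{lemma}
\begin{proof}
Necessity is clear. Give agent $i$ \emph{slots} $1,\dots,\nu_i(O)$. Join slot
$s$ to the objects of the smallest $S$ for which $i$ has a requirement $(S,d)$
with $d\ge s$. A matching that covers all slots meets the requirements. Exactly
$\nu_i(T)$ slots of $i$ have all their neighbours in $T$, so Hall's theorem
gives the claim.
\end{proof}

Suppose each agent in a set $A$ has a single requirement $(S_i,d_i)$. For
$Y\subseteq A$ put
\[
d(Y)=\sum_{i\in Y}d_i,\qquad S(Y)=\bigcup_{i\in Y}S_i,\qquad
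\df(Y)=d(Y)-|S(Y)|,
\]
and let $\delta(A)=\max_{Y\subseteq A}\df(Y)\ge0$. The function $\df$ is
supermodular. By the deficiency form of Hall's theorem, a maximum matching
covers $d(A)-\delta(A)$ slots. We call $A$ \emph{matchable} if $\delta(A)=0$.

We use two consequences of ETH. First, 3-SAT with $v$ variables and $c$ clauses
has no $2^{o(v+c)}$ algorithm~\cite{IPZ}. Second, deciding whether a $q$-vertex
graph has a $k$-clique, which is W[1]-hard in $k$~\cite{DF}, has no
$f(k)q^{o(k)}$ algorithm for any computable $f$~\cite{CHKX}.

\section{Computational Complexity}

\subsection{Weak SD proportionality}

We begin with the general algorithm. The idea is that an agent has a reason to
pass over a small prefix only if some Hall condition is nearly tight, and one
nearly tight condition almost determines the choices of all agents.

\begin{theorem}\label{th:fpt}
For $n\ge1$ agents with rational shares such that $\sum_iw_i\le1$, one can
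decide whether all agents can be satisfied, and find such an assignment, in
time $8^n$ times a polynomial in the input size. In particular, this holds for
weak SD proportionality.
\end{theorem}
\begin{proof}
Each prefix $S$ of $i$ gives a requirement $(S,\floor{w_i|S|}+1)$. Among those
with equal demand keep only the one with the largest prefix, and call the
remaining ones the \emph{strict options} of $i$. His \emph{exact option} is the
family of requirements $(S,\ceil{w_i|S|})$ over all his prefixes. A \emph{plan}
selects one option for each agent. By Lemma~\ref{lem:char}, all agents can be
satisfied if and only if some plan can be met.

Suppose this is the case. Take a plan that can be met, let $X$ be the set of
agents using the exact option, and let $d_i$ be the demand chosen by
$i\notin X$. We may assume that $\sum_{i\notin X}d_i$ is minimum among such
plans with the same $X$.

If an agent $i\notin X$ switches to a strict option $(S',d')$ with $d'<d_i$,
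the new plan cannot be met. Some set $T$ then violates the condition of
Lemma~\ref{lem:hall}, and we call $T$ a \emph{witness} for the switch. We have
$S'\subseteq T$, since otherwise $T$ would violate the condition for the
original plan too. Let $\tau$ be the largest size of any witness for any
switch, with $\tau=0$ if no switch exists. Put $c_i=\floor{w_i\tau}+1$. We
claim:
\begin{enumerate}
\item if $i\notin X$ and $d_i>c_i$, then $d_i$ is the smallest demand above
$c_i$ among the strict options of $i$;
\item $\sum_{i\notin X}(c_i-d_i)^+\le n-1$.
\end{enumerate}
For (i), an option $(S',d')$ with $d'<d_i$ has $|S'|\le\tau$, because $S'$ lies
in a witness. Hence $d'\le c_i$.

Claim (ii) is trivial if no switch exists, as then all $c_i=1$. Otherwise take
a witness $T$ of size $\tau$, and compute $\nu_i(T)$ in the corresponding
switched plan. Then $\nu_i(T)\le c_i$ for every $i$, and $\nu_i(T)\le d_i$ for
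$i\notin X$. Therefore
\[
\sum_{i\notin X}(c_i-d_i)^+\le\sum_{i\in N}\bigl(c_i-\nu_i(T)\bigr)
\le(\tau+n)-(\tau+1)=n-1 .
\]

The plan is thus determined by $\tau\in\{0,\dots,m\}$ and one label per agent.
The label is ``exact'', or ``above $c_i$'', or the integer $z_i=c_i-d_i\ge0$,
and the integer labels sum to at most $n-1$. To count the labelings, give
weight $1$ to each of the first two labels and weight $2^{-z}$ to the label
$z$, and multiply over the agents. All labelings together have weight $4^n$,
and each admissible one has weight more than $2^{-n}$. So fewer than $8^n$ are
admissible. We enumerate them for each $\tau$, discard those that name no plan,
and test the others by Lemma~\ref{lem:hall}.
\end{proof}

Next we identify two polynomial cases. For preferences with two classes we need
to know how many agents must be removed to make a set matchable. The following
lemma shows that, when prefixes are large, a removal can always be chosen to
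reduce $\delta$ by the full demand of the agent, or else to zero.

\begin{lemma}\label{lem:remove}
Let $L\ge2$, let $A$ be a set of at most $n$ agents with one requirement each,
and let $H\subseteq A$. Suppose that $d_i=L$ and $|S_i|\ge n(L-1)$ for
$i\in H$, that $d_i\le L-1$ for $i\in A\setminus H$, and that $A\setminus H$ is
matchable. If $\delta=\delta(A)>0$, then some $i\in H$ has
$\delta(A\setminus\{i\})\le(\delta-L)^+$.
\end{lemma}
\begin{proof}
Let $X$ be an inclusion-minimal set with $\df(X)=\delta$, and let
$H'=H\cap X$. Every set with positive $\df$ meets $H$, so $H'\ne\emptyset$.
Supermodularity gives
\begin{equation}\label{eq:super}
\df(Y\cap Y')\ge\df(Y)+\df(Y')-\delta\qquad\text{for all }Y,Y'\subseteq A.
\end{equation}
Suppose the lemma fails. Then each $i\in H'$ is avoided by a set $Y_i$ with
$\df(Y_i)\ge\max(\delta-L+1,1)$. By \eqref{eq:super} with $Y'=X$, we may take
$Y_i\subseteq X$. Minimality of $X$ gives $\df(Y_i)<\delta$, so $\delta\ge2$.

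Choose a minimal subfamily $Y^1,\dots,Y^t$ of these sets whose intersection is
disjoint from $H'$. Each of them meets $H'$, so $t\ge2$. Put
$I_s=\bigcap_{r\ne s}Y^r$. The $t$ sets $I_s\cap H'$ are nonempty, by
minimality, and pairwise disjoint. Let $I$ be an $I_s$ that minimizes
$a=|I_s\cap H'|$. Then $a\ge1$ and $|H'|\ge ta$.

Repeated use of \eqref{eq:super} gives $\df(I)\ge\delta-(t-1)(L-1)$. On the
other hand, $I$ consists of $a$ agents of $H$ and at most $n-ta$ others, and
$|S(I)|\ge n(L-1)$. Hence
\[
\df(I)\le La+(L-1)(n-ta)-n(L-1)=La-(L-1)ta .
\]
Combining the two bounds and using $t\ge2$, we obtain
\[
\delta\le La-(L-1)\bigl(t(a-1)+1\bigr)\le La-(L-1)(2a-1)=1-(L-2)(a-1)\le1,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{th:easy}
The existence of a weak SD proportional assignment can be decided, and one can
be found, in polynomial time if $m<2n$, and also if every agent has at most two
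equivalence classes.
\end{theorem}
\begin{proof}
If $m<2n$, any two objects satisfy any agent, and the empty bundle satisfies
none. Join each agent to the objects that satisfy him on their own, and let
$\mu$ be the size of a maximum matching. All agents can be satisfied if and
only if $2n-\mu\le m$.

Now let $m\ge2n$ and suppose every agent has at most two classes. Put
\[
D=\floor{m/n}+1\ge3,\qquad L=D-1,\qquad R=nD-m\in[n].
\]
Let $S_i$ be the first class of $i$ and call $\ell_i=\floor{|S_i|/n}+1$ his
\emph{level}. Call $i$ \emph{divisible} if $n$ divides both $m$ and $|S_i|$. By
Lemma~\ref{lem:char} there are three ways to satisfy $i$. Each has a demand on
$S_i$ and a total bundle size, which we write as $D$ minus a \emph{saving}:
\begin{center}
\begin{tabular}{lcc}
\toprule
way & demand on $S_i$ & saving\\
\midrule
top & $\ell_i$ & $D-\ell_i$\\
exact (divisible agents only) & $\ell_i-1$ & $1$\\
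default & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Objects beyond the demand can be arbitrary. So we seek a plan, that is, a way
for each agent, whose demands can be met and whose total saving is at least
$R$.

An agent of level $D$ gains nothing from the top way. If he is divisible, then
$S_i=O$ and his exact way restricts only the bundle size. We therefore fix each
such agent to the exact way if he is divisible and to the default otherwise,
and regard his demand as $0$. For a divisible agent of level $L$, the exact way
has the same saving as the top way and a smaller demand, so we discard his top
way. No agent of level $1$ is divisible.

Let $M$ be a largest set of level-$1$ agents whose top demands can be met. In
the \emph{base plan}, the agents of $M$ and all agents of levels $2,\dots,D-2$
use the top way. The divisible agents of level $L$ use the exact way, and the
remaining agents of level below $D$ use the default. All demands in this plan
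are at most $L-1$.

\emph{Case 1: the base demands cannot be met.} We show that the answer is yes.
By deleting agents one at a time, find a minimal unmatchable set $Y$ among the
agents with positive demand. Then $\df(Y)>0$. It contains no agent of level
$L$, since otherwise $|S(Y)|\ge n(L-1)\ge d(Y)$. So all its members use the top
way and save at least $2$. Let $i\in Y$ have the largest level $\ell$. As $M$
is matchable, $\ell\ge2$. The set $Y'=Y\setminus\{i\}$ is matchable, and
\begin{equation}\label{eq:case1}
\ell|Y'|\ge d(Y')\ge|S(Y)|+1-\ell\ge(n-1)(\ell-1).
\end{equation}
Let $Y'$ use the top way and the other agents of level below $D$ the default.
The saving is at least $2|Y'|\ge2(n-1)(\ell-1)/\ell\ge n-1$. If it is less than
$R$, then $R=n$, $\ell=2$, and \eqref{eq:case1} holds with equality throughout.
Thus $n$ divides $m$, $d(Y')=n-1$, and $|S_i|=|S(Y)|=n$. Agent $i$ is then
divisible, and one object of $S_i$ is still free. Switching him to the exact
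way raises the saving to $n$.

\emph{Case 2: the base demands can be met.} Let $H$ be the set of
non-divisible agents of level $L$. The \emph{full plan} is the base plan with
all of $H$ switched to the top way. Let $\sigma$ be its saving, $A$ its set of
agents with positive demand, and $\delta=\delta(A)$. Apply
Lemma~\ref{lem:remove} repeatedly, finding the agent each time by trying all of
$H$. After returning at most $\ceil{\delta/L}$ agents of $H$ to the default,
the demands can be met. The saving is then at least $\sigma-\ceil{\delta/L}$.

It remains to show that no plan whose demands can be met saves more. A maximum
matching of the slots of $A$ has size $d(A)-\delta$. Adding the slots of the
level-$1$ agents outside $M$ does not increase this size, because they are
spanned by the slots of $M$ in the transversal matroid. Every agent now has as
many slots as any of his remaining ways demands. So a plan whose demands can be
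met has total demand at most $d(A)-\delta$.

Compare such a plan with the full plan. It has $k\ge0$ fewer level-$1$ agents
using the top way. This lowers the total demand by $k$ and the saving by $kL$.
Each other agent who deviates from the full plan lowers the demand by at most
$L$ and the saving by at least $1$. The demand drops by at least $\delta$ in
total, so the saving drops by at least $\ceil{\delta/L}$.

The computed plan thus has maximum saving, and we compare it with $R$.
\end{proof}

Neither case of Theorem~\ref{th:easy} can be enlarged by one, and the
exponential factor in Theorem~\ref{th:fpt} cannot be avoided.

\begin{theorem}\label{th:hard}
Deciding whether a weak SD proportional assignment exists is NP-complete, even
if $m=2n$ and every agent has at most three equivalence classes. Under ETH,
this case has no $2^{o(n)}$ algorithm.
\end{theorem}
\begin{proof}
Membership in NP follows from Lemma~\ref{lem:char}. We reduce from
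satisfiability of formulas whose clauses have one to three literals and in
which every literal occurs at most twice. A 3-SAT formula takes this form, with
a linear increase in size, if we replace the occurrences of each variable by
new variables linked in a cycle of implications~\cite{Tovey}.

Let the formula have $v\ge1$ variables and $c\ge1$ clauses. Put
\[
g=v+c+2,\qquad r=2v+c+g+1,\qquad n=2v+c+g+r=2r-1 .
\]
The objects are a \emph{switch} $s_x$ for each variable $x$, a set $T_\ell$ of
two \emph{tokens} for each literal $\ell$, a \emph{pool} $P$ of $2r=n+1$
objects, an object $z$, and $v+4c+3$ further objects. So $m=6v+4c+4+2r=2n$.
Associate the occurrences of $\ell$ with distinct tokens of $T_\ell$. The
preferences are as follows, with all unlisted objects in a last class:
\begin{align*}
\text{one agent for each literal $\ell$ of each variable $x$}:&\quad \{s_x\},\ P\cup T_\ell\\
\text{one agent for each clause}:&\quad \text{the tokens of its occurrences}\\
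\text{$r$ pool agents}:&\quad P\\
\text{$g$ sink agents}:&\quad \{z\}.
\end{align*}
Since $n>4$, no first class has size divisible by $n$, so only case (i) of
Lemma~\ref{lem:char} can occur. Any three objects satisfy any agent. With fewer
objects, a literal agent needs his switch or two objects of $P\cup T_\ell$. A
clause agent needs one of his tokens, a pool agent two objects of $P$, and a
sink agent the object $z$.

In a weak SD proportional assignment, therefore, the two literal agents of a
variable hold at least three objects together. Each clause agent holds at least
one, each pool agent at least two, and the sink agents at least $3g-2$
together. These bounds add up to
\begin{equation}\label{eq:count}
3v+c+2r+3g-2=m,
\end{equation}
so all are attained. The pool agents thus hold all of $P$. For each variable,
one literal agent holds only the switch, and the other holds his own two
tokens. Make the literal holding the switch true. Each clause agent holds one
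of his tokens, which must belong to a true literal. So the formula is
satisfied.

Conversely, take a satisfying truth assignment. Give each true literal its
switch, each false literal its tokens, and each clause the token of one of its
true occurrences. Give two objects of $P$ to each pool agent and $z$ to one
sink agent. By \eqref{eq:count}, three objects remain for each other sink
agent, so everyone is satisfied.

Finally, $n=O(v+c)$, which gives the bound under ETH.
\end{proof}

\subsection{Envy-freeness}

For envy-freeness, fixing one condition for each pair of agents does not lead
to a matching problem, and we take a different route. We divide the agents into
those who are indifferent among almost all objects and those who are far from
it. We show that the first group alone decides whether a fair assignment
exists. Throughout this subsection, fix one of the two concepts, weak SD
envy-freeness or possible envy-freeness, and call it \emph{fairness}.

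The \emph{width} of an agent is the maximum of $\min(|S|,m-|S|)$ over his
prefixes $S$. For an integer $K\ge1$, define
\begin{gather*}
M=2nK,\qquad V=n+n^2(2K+1),\qquad \Gamma=(2n^2M)^{2n^2},\qquad B=(nV+1)\Gamma,\\
T=n\bigl(2n(M+B)+2^n\bigr),\qquad \Phi(K)=2^n\cdot3n^4T .
\end{gather*}
In the next two lemmas we assume that $m>\Phi(K)$ and that every agent is
either \emph{narrow}, with width at most $K$, or \emph{wide}, with width more
than $\Phi(K)$.

The first prefix of a narrow agent with more than $K$ objects omits at most $K$
objects. So he has a class containing all but at most $2K$ objects, and he has
at most $2K+1$ prefixes. Let $F$ be the set of objects that lie outside this
class for some narrow agent, and let $G=O\setminus F$. Then $|F|\le M$, and
each prefix of a narrow agent either contains $G$ or is disjoint from it.

A \emph{pattern} $(\pi,g)$ consists of an assignment $\pi$ of $F$ and a vector
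$g\in\mathbb Z_{\ge0}^n$. For a prefix $S$ of a narrow agent $i$, put
\[
\Delta_{ij}(S)=|\pi(i)\cap S|-|\pi(j)\cap S|+
\begin{cases}g_i-g_j&\text{if }G\subseteq S,\\0&\text{otherwise.}\end{cases}
\]
The pattern is \emph{good} if $\sum_jg_j\equiv|G|\pmod n$ and, for each narrow
$i$ and each $j\ne i$, there is a positive vector $\lambda^{ij}$ with
$\sum_S\lambda^{ij}_S\Delta_{ij}(S)\ge0$. For possible envy-freeness we require
that $\lambda^{ij}$ not depend on $j$. The pattern is \emph{small} if
$g_j\le B$ for all $j$.

The first lemma adapts the standard proof that integer programs have small
solutions~\cite[Chapters 16 and 17]{Schrijver}.

\begin{lemma}\label{lem:small}
If a fair assignment exists, then a small good pattern exists.
\end{lemma}
\begin{proof}
Let $p$ be fair. By \eqref{eq:ef}, its restriction $\pi$ to $F$ and the numbers
$g_j=|p(j)\cap G|$ form a good pattern. Scale the vectors $\lambda^{ij}$ so
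that $\sum_{S\supseteq G}\lambda^{ij}_S=1$. The inequalities then read
\[
\sum_S\lambda^{ij}_S\bigl(|\pi(i)\cap S|-|\pi(j)\cap S|\bigr)+g_i-g_j\ge0 .
\]
With $\pi$ fixed, these are linear in $x=(g,\lambda)$, where for possible
envy-freeness we use one vector per narrow agent. Let $Q$ be the polyhedron
defined by these inequalities, the scaling equations, and $x\ge0$. There are at
most $V$ variables. Apart from $x\ge0$, there are at most $2n^2$ constraints,
with integer data of absolute value at most $M$. Every subdeterminant of the
system, including the right-hand side, is therefore at most $\Gamma$ in
absolute value. By Cramer's rule, the vertices of $Q$ have entries in
$[0,\Gamma]$, and its extreme rays have integer generators with entries in
$[0,\Gamma]$.

By the theorems of Minkowski--Weyl and Carath\'eodory, our point can be written
as $x=y+\sum_s\mu_sr_s$. Here $y$ is a convex combination of vertices, the
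$r_s$ are at most $V$ such generators, and all $\mu_s>0$. Choose
$\mu'_s\in(0,n]$ with $\mu_s-\mu_s'\in n\mathbb Z$, and put
$x'=(g',\lambda')=y+\sum_s\mu'_sr_s\in Q$. All vectors involved are
nonnegative, so $x'$ has the same support as $x$, and $\lambda'$ is positive.
The entries of $x-x'$ are multiples of $n$, so $g'$ is integral and
$g'\equiv g\pmod n$. The entries of $x'$ are at most $(nV+1)\Gamma=B$. Hence
$(\pi,g')$ is small and good.
\end{proof}

For the converse, we let each wide agent trade bundle size for objects from one
of his prefixes. The trades are arranged so that each wide agent likes his own
best and no narrow agent wants any of them.

\begin{lemma}\label{lem:extend}
From a small good pattern, a fair assignment can be constructed in time
$O(nm)$.
\end{lemma}
\begin{proof}
Number the wide agents $1,\dots,k$. For each of them choose a prefix $S_j$ such
that both $S_j$ and $O\setminus S_j$ have more than $\Phi(K)$ objects. The sets
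$S_1,\dots,S_k$ divide $O$ into at most $2^n$ \emph{atoms}. For $j\in[k]$,
choose an atom $A_j\subseteq O\setminus S_j$ with more than $3n^4T$ objects,
and put
\[
h_j=j(2n+1-j)T,\qquad l_j=h_j+jT\le2n^2T .
\]
Given the pattern $(\pi,g)$, assign the objects in three steps.
\begin{enumerate}
\item Assign $F$ according to $\pi$, and give each agent $j$ any $g_j$ objects
of $G$.
\item For each $j\in[k]$, give $h_j$ unassigned objects of $S_j$ to $j$, and
give $l_j$ unassigned objects of $A_j$ to every other agent.
\item List the remaining objects atom by atom, and deal them to the $n$ agents
in cyclic order.
\end{enumerate}
The first two steps use at most $M+nB+2n^4T\le3n^4T$ objects in total, so they
can be carried out. Since $n$ divides $T$ and $\sum_jg_j\equiv|G|\pmod n$, the
number of objects in step (iii) is a multiple of $n$. In that step all agents
get the same number of objects, and within each atom their numbers differ by at
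most one. Call the resulting assignment $p$.

For some constant $C$, a narrow agent $j$ gets $g_j+C$ objects of $G$, and a
wide agent $j$ gets $g_j+C-jT$. So for every narrow $i$, every $j$, and every
prefix $S$ of $i$,
\[
|p(i)\cap S|-|p(j)\cap S|\ge\Delta_{ij}(S).
\]
The vectors $\lambda^{ij}$ of the pattern thus satisfy \eqref{eq:ef}.

Now let $i$ be wide. Put $\alpha=2n+1-2i\ge1$ and $u=\one_{S_i}+\alpha\one_O$,
so that $u\le2n$. Let $a_j$ be the value of $u$ on each object of $A_j$. Then
$a_j\ge\alpha$ and $a_i=\alpha$. Put $C'=\sum_{j\in[k]}l_ja_j$. The objects
that a narrow agent gets in step (ii) have $u$-value $C'$. Those that a wide
agent $j$ gets have $u$-value at most
\[
C'+h_j(1+\alpha)-l_j\alpha=C'+h_j-\alpha jT=C'+\bigl(i^2-(i-j)^2\bigr)T,
\]
with equality for $j=i$. So in step (ii), agent $i$ gains at least $T$ over
every other agent. He loses at most $2n(M+B)$ to any agent in step (i), and at
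most $2^n$ in step (iii). Since $T>2n(M+B)+2^n$, we get $u(p(i))>u(p(j))$ for
all $j\ne i$. These strict inequalities survive if we add to $u$ a sufficiently
small positive multiple of $\one_S$ for every prefix $S$ of $i$. This gives
\eqref{eq:ef} with a vector that does not depend on $j$.

The atoms are found by bucket sort, using $2^n\le m$, and the three steps take
time $O(nm)$.
\end{proof}

\begin{theorem}\label{th:ef}
There is a computable function $f$ such that one can decide whether a weak SD
envy-free assignment exists, and find one, in time $f(n)+O(nm)$. The same holds
for possible envy-freeness.
\end{theorem}
\begin{proof}
Put $K_0=1$ and $K_{t+1}=\Phi(K_t)$. If $m\le K_{n+1}$, try all assignments.
Condition \eqref{eq:ef} can be tested by linear programming, since by scaling
we may replace $\lambda>0$ by $\lambda\ge1$.

Otherwise, compute the $n$ widths. One of the $n+1$ intervals $(K_t,K_{t+1}]$,
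$0\le t\le n$, contains none of them. With $K=K_t$, we have $m>\Phi(K)$ and
every agent is narrow or wide. By Lemmas~\ref{lem:small} and~\ref{lem:extend},
a fair assignment exists if and only if a small good pattern exists. There are
at most $n^M(B+1)^n$ small patterns. Each is tested by linear programs that use
only $|G|\bmod n$ and the narrow agents' preferences on $F$ and on one object
of $G$. These data are extracted in time $O(nm)$, and the search then takes
time bounded in terms of $n$. If it succeeds, we apply
Lemma~\ref{lem:extend}.
\end{proof}

\section{Extensions}

\subsection{Unequal entitlements and maximum fairness}

With positive entitlements $e_1,\dots,e_n$, agent $i$ has the share
$e_i/\sum_je_j$. A \emph{maximum weak SD proportional} assignment~\cite{AGMW}
satisfies as many agents as possible.

\begin{corollary}
With arbitrary rational entitlements, a weak SD proportional assignment can be
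found, if one exists, in time $8^n$ times a polynomial. A maximum weak SD
proportional assignment can be found in time $9^n$ times a polynomial.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{th:fpt}. For the second, apply that theorem to
every nonempty set of agents, keeping their original shares, and note that
$\sum_k\binom nk8^k=9^n$.
\end{proof}

\subsection{Optimal weak proportionality}

An assignment is \emph{$1/\beta$ weak proportional} if it satisfies all agents
with shares $1/\beta$. The \emph{optimal weak proportionality value} is the
supremum of the shares $1/\beta$ for which such an assignment
exists~\cite{AGMW}. Define
\[
\mathrm{val}(p)=\min_{i\in N}\ \max_{S\text{ prefix of }i}\frac{|p(i)\cap S|}{|S|}.
\]
By Lemma~\ref{lem:char}, $p$ is $1/\beta$ weak proportional if
$\mathrm{val}(p)>1/\beta$, and only if $\mathrm{val}(p)\ge1/\beta$. So the
optimal value is $\max_p\mathrm{val}(p)$, and an \emph{optimal weak
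proportional} assignment is one that attains it. We show that the bound
$m^{O(n)}$ of~\cite{AGMW} is essentially the best possible, already for a share
just above $1/n$.

\begin{theorem}\label{th:opt}
Deciding whether a $1/(n-1)$ weak proportional assignment exists is NP-complete
and W[1]-hard with parameter $n$. Under ETH it has no $f(n)m^{o(n)}$ algorithm
for any computable $f$. The same lower bounds hold for computing an optimal
weak proportional assignment or its value.
\end{theorem}
\begin{proof}
Membership in NP follows from Lemma~\ref{lem:char}. We reduce from the
$k$-clique problem in a graph with vertex set $[q]$, where $2\le k\le q$. There
are $n=2k$ agents, named $a_i$ and $b_i$ for $i\in[k]$. Each agent $j$ will
have the prefixes $S_j(1)\subset\dots\subset S_j(q)\subset O$.

We first define \emph{gadget objects}. Each has a \emph{threshold} for some of
the agents. It belongs to $S_j(x)$ if and only if it has a threshold for $j$
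and $x$ exceeds that threshold.
\begin{itemize}
\item For $1\le i<i'\le k$ and $s,t\in[q]$ that are equal or non-adjacent,
there is a \emph{conflict object}. Its thresholds for $a_i,b_i,a_{i'},b_{i'}$
are $s,\ q+1-s,\ t,\ q+1-t$. Let $e\ge2$ be the number of conflict objects, and
put $L=e+1$.
\item For $i\in[k]$ and $s\in[q-1]$, there are $L+1$ \emph{guard objects}.
Their thresholds for $a_i,b_i$ are $s,\ q-s$.
\end{itemize}
Put $h=k(q-1)+e$ and $D=n^2Lq$, and note that $2\le h\le nLq$ and $D\ge2nLq$.
Add a set $P$ of $n(D+L)-h$ further objects. In total,
\[
m=nD+kL(q+1).
\]
Since $n(h-1)\ge h$, we can choose disjoint sets $P_j\subseteq P$, one for each
agent, of size $D+L-h+1$. Let $S_j(1)=P\setminus P_j$. Obtain $S_j(x+1)$ from
$S_j(x)$ by adding the gadget objects whose threshold for $j$ is $x$, and then
objects of $P_j$, so that
\[
|S_j(x)|=(n-1)(D+Lx)-1\qquad\text{for all }x\in[q].
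\]
This is possible: the formula holds for $x=1$, each step adds at most
$L+1+e=2L\le(n-1)L$ gadget objects, and $|P_j|\ge D-h\ge nLq$. Also
$|S_j(q)|<nD<m$. The instance has size polynomial in $q$.

No first class has size divisible by $n-1$, so only case (i) of
Lemma~\ref{lem:char} can occur. The prefix $S_j(x)$ has demand $D+Lx$, and the
prefix $O$ has demand more than $D+D/(n-1)$. If some agent used $O$, the total
demand would exceed $nD+D/(n-1)\ge m$. So each $a_i$ must choose an index
$x_i\in[q]$, and each $b_i$ an index $y_i\in[q]$.

We determine when the chosen requirements are matchable. A single agent's
demand is at most the size of his prefix. The prefixes of any two agents cover
$P$, and
\[
|P|\ge nD-h\ge(n-1)(D+Lq).
\]
So Hall's condition holds for every set of at most $n-1$ agents. For the set of
all agents it reads $nD+L\sum_i(x_i+y_i)\le m-U$, where $U$ is the number of
gadget objects lying in no chosen prefix.

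Put $\varepsilon_i=x_i+y_i-q-1$. The guard objects for $(i,s)$ are uncovered
exactly when $x_i\le s\le q-y_i$, which happens for $(-\varepsilon_i)^+$ values
of $s$. If $U'$ is the number of uncovered conflict objects, the condition
becomes
\[
\sum_{i=1}^k\Bigl(L\varepsilon_i+(L+1)(-\varepsilon_i)^+\Bigr)+U'\le0 .
\]
The $i$-th summand is nonnegative and vanishes only for $\varepsilon_i=0$. So
the condition says that $y_i=q+1-x_i$ for all $i$ and that $U'=0$. For such
indices, the conflict object for $(i,i',s,t)$ is uncovered exactly when $x_i=s$
and $x_{i'}=t$. Hence a $1/(n-1)$ weak proportional assignment exists if and
only if some $x_1,\dots,x_k$ form a $k$-clique. As $n=2k$ and $m=q^{O(1)}$, the
three lower bounds follow.

Because case (ii) of Lemma~\ref{lem:char} cannot occur, the answer is yes if
and only if $\max_p\mathrm{val}(p)>1/(n-1)$. This proves the last claim.
\end{proof}

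\section{Conclusions}

Weak SD proportionality becomes NP-complete at exactly three equivalence
classes and at exactly $2n$ objects, and under ETH its running time is
$2^{\Theta(n)}$ up to polynomial factors. Weak SD envy-freeness and possible
envy-freeness can be decided in linear time for each fixed number of agents.
Optimal weak proportionality, in contrast, needs an exponent that grows
linearly with $n$ under ETH.

Two quantitative questions remain. We do not claim that the base $8$ in
Theorem~\ref{th:fpt} is optimal. The function $f$ in Theorem~\ref{th:ef} is
very large: our proof bounds it by $2^{2^{n^{O(n)}}}$, and we have no matching
lower bound. It would be interesting to know whether $f(n)=2^{\poly(n)}$ is
possible.

\end{document}
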